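\documentclass{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage{mathptmx}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{setup}{Setup}

\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{chunk}[thm]{\hspace*{-1.065ex}\bf}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\tExt}{\widehat{\operatorname{Ext}}{}}

\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\md}{\mathsf{mod}}
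\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\HH}{H}

\begin{document}

\title[Maximal Cohen-Macaulay endomorphism rings]{Maximal Cohen-Macaulay endomorphism rings\\ and a conjecture of Dao}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $N$ be a reflexive module over a three-dimensional local complete intersection. Suppose $N$ is locally free on the punctured spectrum and has trivial class in the reduced Grothendieck group. Dao conjectured that $N$ is free as soon as its endomorphism ring is maximal Cohen-Macaulay. This is a theorem for hypersurfaces, and it would extend Gabber's conjecture on Picard groups to modules of arbitrary rank. We show that it fails in every codimension at least two, even for maximal Cohen-Macaulay ideals over domains. The example comes from a gap in Tate cohomology, and it begins a family that exists in every odd dimension. The rings in this family are normal from dimension five on and factorial from dimension seven on.
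\end{abstract}

\maketitle

\section{Introduction}

In this paper rings are commutative and Noetherian. For a local ring $(R,\fm)$ we write $U_R=\Spec(R)-\{\fm\}$, and $\md R$ for the category of finitely generated $R$-modules. The Grothendieck group of $\md R$ is $G(R)$, and $\Gb(R)=G(R)/\ZZ[R]$. We call $N\in \md R$ a \emph{vector bundle} if it is locally free on $U_R$. When $\depth(R)\geq 2$ the space $U_R$ is connected, so a vector bundle has constant rank. Our general references are \cite{AuBr, BH}.

The module $\Hom_R(N,N)$ has depth at least two whenever $N$ does, but it seldom has larger depth unless $N$ is free. Gabber's conjecture is a statement of this kind. It says that $\Pic(U_R)$ is torsion-free for every three-dimensional local complete intersection $R$. In other words, a reflexive vector bundle of rank one, whose endomorphism ring is automatically $R$, is free if its class in $\Pic(U_R)$ is torsion. Dao \cite{Dao} proved this for hypersurfaces by way of a theorem on modules of any rank. He singled out the extension of that theorem to complete intersections as the most important question left open by his work:

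\begin{conj}[{\cite[4.1]{Dao}}] \label{conj} Let $R$ be a three-dimensional local complete intersection and let $N\in \md R$ be a reflexive vector bundle with $[N]=0$ in $\Gb(R)_{\QQ}$. If $\Hom_R(N,N)$ is maximal Cohen-Macaulay, then $N$ is free.
\end{conj}

Two neighbouring statements have since been established for all complete intersections. \v{C}esnavi\v{c}ius and Scholze \cite{CeSc} proved Gabber's conjecture. \v{C}esnavi\v{c}ius \cite{Ces} proved another conjecture of Dao: if $\dim(R)\geq 4$, then a reflexive vector bundle $N$ with $\depth_R(\Hom_R(N,N))\geq 4$ is free. Depth three does not suffice on its own, as spinor modules over quadrics show, and the hypothesis on $[N]$ is meant to exclude such modules. Over hypersurfaces it does exclude them; see \cite{Dao, DaoNCCR}. As far as we know, Conjecture \ref{conj} has remained open in every codimension at least two.

We disprove the conjecture, together with its analogue in each odd dimension.

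\begin{thm} \label{thmintro} Let $k$ be a field, let $c\geq 2$, and let $d\geq 3$ be odd. There is a local complete intersection domain $R\supseteq k$ of dimension $d$ and codimension $c$, and a nonfree maximal Cohen-Macaulay vector bundle $N\in \md R$, such that
\[ [N]=0 \text{ in } \Gb(R) \qquad \text{and} \qquad \depth_R(\Hom_R(N,N))\geq 3. \]
In particular Conjecture \ref{conj} fails in each codimension $c\geq 2$. If $c=2$, one can choose $R$ so that $G(R)\cong\ZZ$ when $d=3$, so that $R$ is normal when $d\geq 5$, and so that $R$ is factorial when $d\geq 7$.
\end{thm}

If one does not ask for a domain, the smallest example is easy to write down:
\[ R=k[[a_0,a_1,a_2,x,y]]/(a_0x+a_1y,\; a_1x+a_2y), \qquad N=(a_0,a_1,a_2)R. \]
This ideal is invertible on $U_R$, so $\Hom_R(N,N)=R$. What makes it a counterexample is that its class vanishes. The restrictions on $c$ and $d$ in Theorem \ref{thmintro} cannot be removed: no such module exists if $c\leq 1$ or if $d$ is even; see Proposition \ref{sharp}. Our three-dimensional rings are not normal, which is unavoidable in rank one, and we do not decide Conjecture \ref{conj} for normal rings; see Question \ref{ques}.

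We use a depth lemma from Celikbas and Sadeghi \cite{CS}. They translate the depth of a tensor product, or of a Hom module, into the vanishing of Tate (co)homology; see \cite[3.1]{CS}, and \cite{ACS} for later developments. In \cite[2.9]{CS} they use the translation backwards: a gap in the Tate cohomology of two linear spaces inside an intersection of two quadrics yields a maximal Cohen-Macaulay tensor product. Our example is similar, but involves a single linear space, in a pencil of quadrics chosen so that the class of that space is zero.

Section 2 contains the precise statements and deduces Theorem \ref{thmintro} from them. The proofs of these statements occupy section 3.

\section{Statement of the main result and corollaries}

We write $\Omega^n M$ for the $n$th syzygy of $M\in \md R$, $\Tr M$ for its Auslander transpose, and $\cx_R(M)$ for its complexity. The two theorems below are proved in section 3.

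\begin{thm} \label{main} Let $k$ be a field, let $s\geq 2$, and set $d=2s-1$. Let $R$ be the localization at the origin of
\[ k[a_0,\ldots,a_s,x_1,\ldots,x_s]\Big/\Big(\sum_{i=1}^s a_{i-1}x_i,\; \sum_{i=1}^s a_ix_i\Big), \]
and set $N=\Omega^{s-1}\big(R/(a_0,\ldots,a_s)\big)$. Then the following hold:
\begin{enumerate}[\rm(i)]
\item $R$ is a complete intersection of dimension $d$ and codimension two, and $R_\fp$ is regular for each prime $\fp$ of height at most $d-3$.
\item $N$ is a maximal Cohen-Macaulay vector bundle with $\cx_R(N)=2$. In particular $N$ is not free.
\item $[N]=0$ in $\Gb(R)$.
\item $\Ext^i_R(N,N)=0$ for each odd $i$ with $1\leq i\leq d$.
\end{enumerate}
\end{thm}

For $s=2$ the ring in Theorem \ref{main} has two components. They can be joined without changing the completion:

\begin{thm} \label{domain} Let $R$ and $N$ be as in Theorem \ref{main}, with $s=2$. There is a local domain $R'\supseteq k$ with $G(R')=\ZZ[R']$, an ideal $N'$ of $R'$, and an isomorphism $\widehat{R'}\cong\widehat{R}$ which takes $N'\widehat{R'}$ to $N\widehat{R}$.
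\end{thm}

To draw conclusions from these theorems we need two sets of facts.

\begin{chunk} \label{tate} Let $R$ be a Gorenstein local ring of dimension $d$, and let $M,X\in \md R$ with $M\neq 0$. Set $q=d-\depth_R(M)$. For Tate cohomology we refer to \cite{AM, Bu}.
\begin{enumerate}[\rm(i)]
\item $\tExt^i_R(\Omega M,X)\cong \tExt^{i+1}_R(M,X)$ and $\tExt^i_R(\Omega M,\Omega X)\cong \tExt^i_R(M,X)$ for all $i\in\ZZ$.
\item The natural map $\Ext^i_R(M,X)\to\tExt^i_R(M,X)$ is bijective for $i>q$, and there is an exact sequence
\[ \Ext^q_R(M,R)\otimes_RX\longrightarrow \Ext^q_R(M,X)\longrightarrow \tExt^q_R(M,X)\longrightarrow 0. \]
Indeed, $\tExt^q_R(M,X)$ is $\Hom_R(\Omega^qM,X)$ modulo the maps that factor through a free module.
\item $\tExt^0_R(M,M)=0$ if and only if $\pd_R(M)<\infty$.
\item (Auslander-Reiten duality; see \cite[3.10]{Yo} or \cite{Bu}.) If $M$ is a maximal Cohen-Macaulay vector bundle, then $\tExt^i_R(M,M)$ has finite length and is Matlis dual to $\tExt^{d-1-i}_R(M,M)$, for all $i\in \ZZ$.
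\end{enumerate}
\end{chunk}

The first half of the next statement is essentially \cite[3.1(i)]{CS}. We also need the converse, so we include the argument.

\begin{chunk} \label{depth} Let $R$ be a local ring and let $N\in\md R$ be a vector bundle with $\depth_R(N)\geq 2$. If $\depth_R(\Hom_R(N,N))\geq 3$, then $\Ext^1_R(N,N)=0$. The converse holds if $\depth_R(N)\geq 3$.
\end{chunk}

\begin{proof} An exact sequence $0\to\Omega N\to F\to N\to 0$, with $F$ free, gives exact sequences
\begin{gather*}
0\to \Hom_R(N,N)\to \Hom_R(F,N)\to C\to 0, \\
0\to C\to \Hom_R(\Omega N,N)\to \Ext^1_R(N,N)\to 0.
\end{gather*}
The three Hom modules have depth at least two, and $\Ext^1_R(N,N)$ has finite length. Hence $\Ext^1_R(N,N)\cong \HH^1_\fm(C)$, and we obtain an exact sequence
\[ 0\to \Ext^1_R(N,N)\to \HH^2_\fm(\Hom_R(N,N))\to \HH^2_\fm(\Hom_R(F,N)). \]
Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmintro}] Suppose first that $c=2$. If $d\geq 5$, take $R$ and $N$ from Theorem \ref{main}. By part (i) of that theorem and Serre's criterion, $R$ is normal, and hence a domain. If $d\geq 7$, then $R$ is factorial, because a local complete intersection that is regular in codimension three is factorial \cite[XI.3.14]{SGA2}. If $d=3$, take for $R$ and $N$ the ring and the ideal of Theorem \ref{domain}. Then $\Gb(R)=0$, and parts (ii) and (iv) of Theorem \ref{main} descend from the completion. In all cases $\depth_R(\Hom_R(N,N))\geq 3$ by \ref{depth}.

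Now let $c\geq 3$, and keep the pair $(R,N)$ just chosen. There is a prime $\fp$ such that $R_\fp$ is a discrete valuation ring. This is clear if $R$ is normal; for $d=3$ see the end of the proof of Theorem \ref{domain}. Multiplying a generator of $\fp R_\fp$ that lies in $\fp$ by an element of $\fm-\fp$, we find $z\in\fm^2$ which generates $\fp R_\fp$. Choose pairwise coprime integers $n_1,\ldots,n_{c-2}\geq 2$ and set
\[ R_1=R[w_1,\ldots,w_{c-2}]/(w_1^{n_1}-z,\ldots,w_{c-2}^{n_{c-2}}-z). \]
This is a local complete intersection of dimension $d$ and codimension $c$, and it is finite and free over $R$. Let $K$ be the fraction field of $R$. By Eisenstein's criterion, $K\otimes_RR_1$ is a tensor product of field extensions of $K$ of pairwise coprime degrees. So it is a field, and $R_1$ is a domain. All the required properties pass from $N$ to $R_1\otimes_RN$ by finite flat base change.
\end{proof}

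The gap in Tate cohomology also has a consequence for tensor products.

\begin{cor} \label{tensor} Let $N$ be the module of Theorem \ref{main} or the ideal of Theorem \ref{domain}, and let $N^*$ be its dual. Then $N^*\otimes N$ is torsion-free.
\end{cor}

\begin{proof} The kernel of the natural map $N^*\otimes N\to\Hom(N,N)$ is $\Ext^1(\Tr N^*,N)$; see \cite[2.6]{AuBr}. The module $\Tr N^*$ is maximal Cohen-Macaulay, and its second syzygy is $N$ up to free summands. So, by \ref{tate}, the kernel is $\tExt^{-1}(N,N)$, which is dual to $\Ext^d(N,N)=0$.
\end{proof}

Next we show that the examples are as small as possible. Part (i) below combines two standard theorems. Part (ii) is an adaptation of Dao's argument for hypersurfaces \cite{Dao}, using the Herbrand difference as in \cite{Bu, CD}.

\begin{prop} \label{sharp} Let $R$ be a local complete intersection of dimension $d\geq 3$, and let $N\in\md R$ be a vector bundle with $\depth_R(\Hom_R(N,N))\geq 3$. Assume that $N$ is maximal Cohen-Macaulay, or that $d=3$ and $N$ is reflexive. Then $N$ is free in each of the following cases:
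\begin{enumerate}[\rm(i)]
\item $d$ is even.
\item $[N]=0$ in $\Gb(R)_\QQ$ and $\cx_R(N)\leq 1$. The latter condition is automatic if $R$ has codimension at most one.
\end{enumerate}
\end{prop}

\begin{proof} We have $\Ext^1_R(N,N)=0$ by \ref{depth}. As $d-\depth_R(N)\leq 1$, it follows from \ref{tate}(ii) that $\tExt^1_R(N,N)=0$. It is enough to show that $\pd_R(N)<\infty$. Indeed, then $\pd_R(N)\leq 1$, so $\Ext^1_R(N,R)\otimes_RN\cong\Ext^1_R(N,N)=0$ and $N$ is free.

In case (i), duality gives $\Ext^{d-2}_R(N,N)=0$. Over a complete intersection, a module with a vanishing self-extension of positive even degree has finite projective dimension \cite[4.2]{AvBu}.

In case (ii), $N$ has a complete resolution of period two \cite[4.1]{Ei}. Therefore
\[ h(X)=\length\big(\tExt^0_R(N,X)\big)-\length\big(\tExt^1_R(N,X)\big) \]
is additive on $\md R$, and $h(R)=0$. The hypothesis on $[N]$ gives $h(N)=0$. So $\tExt^0_R(N,N)=0$, and \ref{tate}(iii) applies.
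\end{proof}

\begin{rmk} Since $\Pic(U_R)$ is torsion-free \cite{CeSc}, the ideal $N'$ of Theorem \ref{domain} has infinite order in $\Pic(U_{R'})$. The reflexive hulls of its tensor powers are therefore infinitely many pairwise nonisomorphic counterexamples to Conjecture \ref{conj}.

On the other hand, suppose $R$ is normal. Then $\Pic(U_R)$ embeds in the divisor class group, and the determinant maps $\Gb(R)$ to that group. So, by \cite{CeSc}, a vector bundle $N$ with $[N]=0$ in $\Gb(R)_\QQ$ has trivial determinant on $U_R$. Thus a counterexample of rank one cannot live over a normal ring.
\end{rmk}

This suggests the following replacement for Conjecture \ref{conj}. It contains the normal case, and our examples do not answer it.

\begin{ques} \label{ques} Let $R$ be a three-dimensional local complete intersection, and let $N$ be a reflexive vector bundle whose determinant is trivial in $\Pic(U_R)$. If $\Hom_R(N,N)$ is maximal Cohen-Macaulay, must $N$ be free?
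\end{ques}

\section{A proof of the main result}

We treat in turn the ring, the class of the linear space, and its cohomology.

\begin{setup} Fix a field $k$ and an integer $s\geq 2$, and set $d=2s-1$. Put $Q=k[a_0,\ldots,a_s,x_1,\ldots,x_s]$ and $x_0=x_{s+1}=0$. Let
\[ f=\sum_{i=1}^s a_{i-1}x_i=\sum_{i=0}^s x_{i+1}a_i, \qquad g=\sum_{i=1}^s a_ix_i=\sum_{i=0}^s x_ia_i, \qquad S=Q/(f,g). \]
Let $(R,\fm)$ be the localization of $S$ at the origin. Set $P=R/(a_0,\ldots,a_s)$ and $N=\Omega^{s-1}P$. Note that $P=k[x_1,\ldots,x_s]_{(x_1,\ldots,x_s)}$ is a regular local ring of dimension $s$.
\end{setup}

\begin{chunk} \label{ring} The ring $R$ is a complete intersection of dimension $d$ and codimension two. If $R_\fp$ is not regular, then $\fp\supseteq(x_1,\ldots,x_s)$ and $\dim(R/\fp)\leq 2$.
\end{chunk}

\begin{proof} The Jacobian matrix of $(f,g)$ has the two blocks
\[ X=\begin{pmatrix} x_1&x_2&\cdots&x_s&0\\ 0&x_1&\cdots&x_{s-1}&x_s\end{pmatrix}
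\qquad\text{and}\qquad
H=\begin{pmatrix} a_0&a_1&\cdots&a_{s-1}\\ a_1&a_2&\cdots&a_s\end{pmatrix}. \]
Consider a point where some $x_i$ is nonzero, and take $i$ minimal. Then $X$ has a $2\times 2$ minor with value $x_i^2\neq 0$ at that point. So the complement of $V(x_1,\ldots,x_s)$ in $\Spec(S)$ is smooth of dimension $2s-1$. The set $V(x_1,\ldots,x_s)$ has dimension $s+1\leq 2s-1$. Hence $f,g$ is a regular sequence of quadrics and $\dim(R)=d$. At a singular point all the $x_i$ vanish and $H$ has rank at most one. These conditions define the cone over a rational normal curve, which has dimension two.
\end{proof}

\begin{chunk} \label{class} One has $[P]=0$ in $G(R)$.
\end{chunk}

\begin{proof} It suffices to work in $G(S)$ and then localize. Consider the $S$-modules
\[ Y=Q/(x_1,\ldots,x_s) \qquad\text{and}\qquad L_j=Q/(x_1,\ldots,x_j,a_j,\ldots,a_s) \quad (0\leq j\leq s). \]
The module $L_0$ localizes to $P$. Since $L_s=Y/a_sY$, we have $[L_s]=0$.

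Let $\mathbf{y}$ be a nonempty set of variables and put $\overline{Q}=Q/(\mathbf{y})$. The Koszul homology modules $\HH_i(\mathbf{y};S)$ and $\HH_i(f,g;\overline{Q})$ are both isomorphic to $\Tor_i^Q(S,\overline{Q})$. The Koszul complex of $\mathbf{y}$ over $S$ has class zero, so
\begin{equation}\tag{\ref{class}.1}
\textstyle\sum_i(-1)^i\,[\HH_i(f,g;\overline{Q})]=0 \text{ in } G(S).
\end{equation}

First take $\mathbf{y}=\{x_1,\ldots,x_{s-1}\}$. In $\overline{Q}$ we have $f=a_{s-1}x_s$ and $g=a_sx_s$. Thus $\HH_2=0$ and $\HH_1\cong Y$, and there is an exact sequence
\[ 0\longrightarrow L_{s-1}\overset{x_s}{\longrightarrow}\HH_0\longrightarrow Y\longrightarrow 0. \]
Now (\ref{class}.1) gives $[L_{s-1}]=0$.

Next let $0\leq j\leq s-2$ and take $\mathbf{y}=\{x_1,\ldots,x_j,a_{j+2},\ldots,a_s\}$, a set of $s-1$ variables. In $\overline{Q}$ we have
\[ f=a_jx_{j+1}+a_{j+1}x_{j+2} \qquad\text{and}\qquad g=a_{j+1}x_{j+1}. \]
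The ring $\overline{Q}/(f)$ is a domain in which both factors of $g$ are nonzero. So only $\HH_0$ is nonzero, and it is an extension of the modules
\[ \overline{Q}/(f,a_{j+1})=\overline{Q}/(a_{j+1},a_jx_{j+1}) \qquad\text{and}\qquad \overline{Q}/(f,x_{j+1})=\overline{Q}/(x_{j+1},a_{j+1}x_{j+2}). \]
Their classes are $[L_j]+[L_{j+1}]$ and $[L_{j+1}]+[L_{j+2}]$. Hence (\ref{class}.1) reads
\[ [L_j]+2[L_{j+1}]+[L_{j+2}]=0. \]
Descending induction on $j$ now shows that $[L_0]=0$.
\end{proof}

\begin{chunk} \label{res} The ideal $(f,g)$ is contained in $(a_0,\ldots,a_s)$, and both are generated by $Q$-regular sequences. So Tate's construction \cite[Theorem 4]{Ta} gives a free resolution $F$ of $P$ over $R$. It has exterior variables $u_0,\ldots,u_s$ of degree one and divided power variables $T_1,T_2$ of degree two, with
\[ \partial u_i=a_i, \qquad \partial T_1=\sum_{i=0}^s x_{i+1}u_i, \qquad \partial T_2=\sum_{i=0}^s x_iu_i. \]
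The resolution is minimal, and its Poincar\'e series is $(1+z)^{s-1}/(1-z)^2$. Thus $\cx_R(P)=2$.

Let $V$ be the $k$-vector space with basis $e_0,\ldots,e_s$ dual to the $u_i$, and let $t_1,t_2$ be dual to $T_1,T_2$. Then $\Hom_R(F,P)$ is the Koszul complex $\bigwedge V\otimes_kP[t_1,t_2]$ with
\[ e_i\longmapsto x_{i+1}t_1+x_it_2. \]
It is the direct sum, over $m\geq 0$, of the subcomplexes $K^{(m)}$ with terms
\[ K^{(m)}_p=\textstyle\bigwedge^pV\otimes_kP\otimes_kk[t_1,t_2]_{m-p} \qquad (0\leq p\leq m). \]
The term $K^{(m)}_p$ sits in cohomological degree $p+2(m-p)$. Therefore
\begin{equation}\tag{\ref{res}.1}
\Ext^i_R(P,P)\cong\bigoplus_{2m-p=i}\HH_p(K^{(m)}).
\end{equation}
\end{chunk}

The complexes $K^{(m)}$ are pieces of the generalized Koszul complexes of the matrix $X$; see \cite[A2.6]{EiBook}. We compute their homology by the standard device of passing to a projective line.

\begin{chunk} \label{strand} One has $\HH_p(K^{(m)})=0$ if $2\leq p<m$, and also if $1=p<m\leq s$.
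\end{chunk}

\begin{proof} Let $\PP^1$ be the projective line over $k$ with coordinates $t_1,t_2$. The formula in \ref{res} defines a complex $\cK$ of quasi-coherent sheaves on $\PP^1$ with
\[ \cK_p=\textstyle\bigwedge^pV\otimes_kP\otimes_k\cO(-p), \qquad \HH^0(\PP^1,\cK(m))=K^{(m)}. \]
Let $W$ be the $k$-span of $x_1,\ldots,x_s$. The map $V\otimes\cO(-1)\to W\otimes\cO$ given by $e_i\mapsto x_{i+1}t_1+x_it_2$ is surjective at each point of $\PP^1$. Its kernel is thus a line bundle, and comparing degrees shows that it is $\cO(-s-1)$.

Locally on $\PP^1$ the surjection splits. So $\cK$ is locally the tensor product of the Koszul complex on $x_1,\ldots,x_s$ with the complex $\cO(-s-1)\overset{0}{\to}\cO$. It follows that the homology sheaves of $\cK$ satisfy
\[ \mathcal{H}_1\cong\cO(-s-1) \qquad\text{and}\qquad \mathcal{H}_p=0 \text{ for } p\geq 2. \]

Write $\mathcal{Z}_p$ and $\mathcal{B}_p$ for the cycles and boundaries of $\cK(m)$, and let $1\leq p<m$. Then $\mathcal{Z}_{p+1}=\mathcal{B}_{p+1}$ is a quotient of $\cK_{p+2}(m)$. The latter is a direct sum of copies of $\cO(m-p-2)$, so it has no $\HH^1$. As $\HH^1$ is right exact on $\PP^1$, we get $\HH^1(\mathcal{Z}_{p+1})=0$. Hence $\HH^0(\cK_{p+1}(m))\to\HH^0(\mathcal{B}_p)$ is surjective, and
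\[ \HH_p(K^{(m)})=\HH^0(\mathcal{Z}_p)/\HH^0(\mathcal{B}_p)\hookrightarrow \HH^0(\mathcal{H}_p(m)). \]
The last group is zero if $p\geq 2$. If $p=1$ it is $\HH^0(\cO(m-s-1))$, which is zero for $m\leq s$.
\end{proof}

\begin{chunk} \label{ext} Let $i$ be odd with $1\leq i\leq d$. Then $\Ext^i_R(P,P)$ is a reflexive $P$-module of rank $\binom{s-1}{i}$. In particular it is zero if $i\geq s$, and it is isomorphic to $P$ if $i=s-1$.
\end{chunk}

\begin{proof} In each summand of (\ref{res}.1) the index $p$ is odd. If $p=1$, then $m=(i+1)/2\leq s$. So, by \ref{strand}, all the summands with $p<m$ vanish. The remaining one has $p=m=i$, and it is the kernel of
\[ \textstyle\bigwedge^iV\otimes_kP\longrightarrow\big(\bigwedge^{i-1}V\otimes_kP\big)^{2}, \]
the map given by contraction with the two rows of $X$. This kernel is a second syzygy over $P$, and hence is reflexive. Over the fraction field of $P$ it becomes $\bigwedge^i(\ker X)$, where $\ker X$ has dimension $s-1$. Finally, a reflexive module of rank one over a regular local ring is free.
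\end{proof}

We can now assemble the pieces.

\begin{proof}[Proof of Theorem \ref{main}] Part (i) follows from \ref{ring}.

(ii) Since $\depth_R(P)=s=d-(s-1)$, the module $N$ is maximal Cohen-Macaulay, and it has complexity two by \ref{res}. Let $\fp\in U_R$. If $P_\fp\neq 0$, then $\fp$ does not contain all the $x_i$, so $R_\fp$ is regular by \ref{ring}. In any case $P_\fp$ has finite projective dimension, and hence $N_\fp$ is free.

(iii) We have $[N]=(-1)^{s-1}[P]$ in $\Gb(R)$, so this follows from \ref{class}.

(iv) Let $i$ be odd with $1\leq i\leq d$. By \ref{tate} we have
\[ \Ext^i_R(N,N)\cong\tExt^i_R(N,N)\cong\tExt^i_R(P,P), \]
and this module has finite length. Note that $d-\depth_R(P)=s-1$. There are three cases.

If $i\geq s$, then $\tExt^i_R(P,P)\cong\Ext^i_R(P,P)=0$ by \ref{tate}(ii) and \ref{ext}.

If $i\leq s-2$, then $d-1-i$ is odd and lies between $s$ and $d$. The vanishing follows from the first case and \ref{tate}(iv).

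Suppose $i=s-1$. The module $\Ext^{s-1}_R(P,R)$ is the canonical module of $P$, so it is isomorphic to $P$. By \ref{ext}, so is $\Ext^{s-1}_R(P,P)$. Now \ref{tate}(ii) shows that $\tExt^{s-1}_R(P,P)\cong P/hP$ for some $h\in P$. This module has finite length and $\dim(P)=s\geq 2$. Hence $h$ is a unit, by the principal ideal theorem.
\end{proof}

It remains to produce the domain. We glue an irreducible threefold to itself along a surface, by the pinching construction of \cite{Fe}.

\begin{proof}[Proof of Theorem \ref{domain}] Let $s=2$, and write $x=x_1$ and $y=x_2$. Then $N=(a_0,a_1,a_2)R$. Set
\[ A=k[a_0,a_1,a_2]=S/(x,y), \qquad \Delta=a_0a_2-a_1^2, \qquad T=S/(\Delta). \]
The ring $T$ is defined by the $2\times 2$ minors of $\left(\begin{smallmatrix}a_0&a_1&y\\ a_1&a_2&-x\end{smallmatrix}\right)$. It is the coordinate ring of a cubic scroll, and hence a three-dimensional domain. Cramer's rule gives $\Delta x=\Delta y=0$ in $S$. As $\Delta$ is a nonzerodivisor on $A$, it follows that $(\Delta)\cap(x,y)=0$. Therefore
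\begin{equation}\tag{\ref{domain}.1}
S=A\times_{A/(\Delta)}T.
\end{equation}

\emph{The ring $R'$.} Consider the maximal ideals $\fn_1=(a_0-1,a_1,a_2,x,y-1)$ and $\fn_2=(a_0,a_1,a_2,x,y)$ of $T$. Let $B$ be the localization of $T$ at the complement of $\fn_1\cup\fn_2$. Put
\[ \delta=(a_0-1)(y-1)-x^2, \qquad I_1=\delta B, \qquad I_2=(x,y)B. \]
Then $I_i\subseteq\fn_jB$ if and only if $i=j$, so $I_1$ and $I_2$ are comaximal.

Let $D=A_{(a_0,a_1,a_2)}/(\Delta)$. Clearly $B/I_2=D$. Since $T[1/y]=k[a_0,x,y^{\pm1}]$, there is an isomorphism $T_{\fn_1}\cong A_{(a_0,a_1,a_2)}$ which sends $a_0-1,\,x,\,y-1$ to $a_0,\,a_1,\,a_2$. It sends $\delta$ to $\Delta$, so it identifies $B/I_1$ with $D$. Let $\pi_1,\pi_2\colon B\to D$ be the two resulting surjections, and define
\[ R'=\{b\in B : \pi_1(b)=\pi_2(b)\}. \]

The ideal $\fc=I_1\cap I_2$ lies in $R'$. We have $B/\fc=D\times D$, in which $R'/\fc$ is the diagonal copy of $D$. So there is an exact sequence of $R'$-modules
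\begin{equation}\tag{\ref{domain}.2}
0\longrightarrow R'\longrightarrow B\overset{\pi_1-\pi_2}{\longrightarrow} D\longrightarrow 0.
\end{equation}
Thus $B$ is finite over $R'$, and $R'$ is a Noetherian domain by the Eakin-Nagata theorem \cite[3.7]{Ma}. Both maximal ideals of $B$ contract to the same ideal of $R'$, so $R'$ is local. Completing (\ref{domain}.2) and (\ref{domain}.1), we obtain
\[ \widehat{R'}=\widehat{T_{\fn_1}}\times_{\widehat{D}}\widehat{T_{\fn_2}}\cong k[[a_0,a_1,a_2]]\times_{\widehat{D}}\widehat{T_{\fn_2}}=\widehat{R}. \]

\emph{The ideal $N'$.} Since $a_0\notin\fn_1$, the ring $B/(a_0,a_1,a_2)B$ is $k[x,y]_{(x,y)}$. Let $N'$ be the kernel of the map of finitely generated $R'$-modules $R'\to B/(a_0,a_1,a_2)B$. The completion of this map is the natural surjection $\widehat{R}\to k[[x,y]]$. Hence $N'\widehat{R'}=N\widehat{R}$.

\emph{The Grothendieck group.} Consider the polynomial rings
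\[ E=T/(a_0,a_1,a_2)=k[x,y] \qquad\text{and}\qquad L=T/(x,a_1,a_2)=k[a_0,y]. \]
The Grothendieck group of a polynomial ring, or of a localization of one, is generated by the class of the ring. This applies to $E$, to $L$, and to $T[1/a_2]=k[a_1,x,a_2^{\pm1}]$. A prime of $T$ that contains $a_2$ also contains $a_1$ and $a_0x$, so its quotient ring is a module over $E$ or over $L$. By the localization sequence, $G(T)$ is generated by $[T]$, $[E]$ and $[L]$.

The submodule of $T/a_2T$ generated by $a_1$ is an $L$-module. The quotient is $k[a_0,x,y]/(a_0x)$, whose class is $[E]+[L]$. As $[T/a_2T]=0$, we get $[E]\in\ZZ[L]$. The submodule of $T/xT$ generated by $y$ is a cyclic $L$-module that maps onto $yL$, so it is isomorphic to $L$. As $[T/xT]=0$, we get $[L]=-[T/(x,y)]$. After localizing, we conclude that
\[ G(B)=\ZZ[B]+\ZZ[B/I_2]. \]

For $M\in\md R'$, the kernel and the cokernel of $M\to B\otimes_{R'}M$ are $D$-modules by (\ref{domain}.2). Every $D$-module is a $B$-module through $\pi_2$. Hence restriction of scalars $G(B)\to G(R')$ is surjective. Now $B/I_2$ and $B/I_1=B/\delta B$ are both isomorphic to $D$ as $R'$-modules, and the second has class zero. Thus $[B/I_2]=[D]=0$ in $G(R')$, and $[B]=[R']$ by (\ref{domain}.2). This proves that $G(R')=\ZZ[R']$.

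Finally, we note a fact used in the proof of Theorem \ref{thmintro}. The prime $(a_0-1)B$ does not contain $\fc$. So the localization of $R'$ at its contraction equals $B_{(a_0-1)}$, which is a discrete valuation ring.
\end{proof}

\end{document}
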